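# Isotropic Conformal Structures of Arbitrary Differentiability in FRW Cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Friedmann-Robertson-Walker (FRW) cosmologies admit the isotropic conformal structures of Quiescent Cosmology when the unphysical metric lies in an arbitrary Hölder class $C^s$. The criteria of Ericksson and of Threlfall and Scott require at least two derivatives and a regular fluid flow. We assume nothing about the flow or about the symmetry of the structure. For $s\ge2$ the criterion is convergence of the deceleration parameter to an admissible limit. For each $0<s<2$ and each finite index $\lambda$ we obtain a different, explicit, necessary and sufficient condition on the scale factor. For $s=0$ and a monotonic scale factor the condition is regular variation in conformal time. Every threshold between $0$ and $2$ occurs in a model obeying the strong and dominant energy conditions near its singularity. The flow automatically extends to the boundary when $s>0$, but need not do so when $s=0$.

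Section 1 gives the definitions and reviews earlier work. Section 2 constructs the conformal structures. Section 3 compares two conformal boundaries of one space-time, and section 4 uses this comparison to prove the classification. We close with the cases that remain open.

## 1 Background and Motivation

### 1.1 The FRW Cosmologies

An FRW model is a manifold $M=(t_-,t_+)\times\Sigma$ with metric
$$g=-dt^2+a^2(t)\,\sigma. \tag{1}$$
Here $a$ is smooth and positive, and $(\Sigma,\sigma)$ is a complete connected Riemannian 3-manifold of constant curvature. Constancy of the curvature is never used below. The fluid flow is the comoving congruence $u=\partial_t$. We work at the past end $t_-\ge-\infty$, since statements about the future follow by time reversal.

If the conformal time
$$\tau=\int_{t_-}^t\frac{dt}{a} \tag{2}$$
is finite, then $g=a^2g_0$ with $g_0=-d\tau^2+\sigma$. Putting $\mathcal H=\dot a=d\log a/d\tau$, we have
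$$\frac{\ddot aa}{\dot a^2}=\frac{1}{\mathcal H^2}\frac{d\mathcal H}{d\tau}. \tag{3}$$
This is minus the deceleration parameter.

### 1.2 Conformal Structures

Barrow's Quiescent Cosmology [1] postulates a highly regular beginning. Goode and Wainwright [2] expressed this through the Isotropic Past Singularity (IPS). Höhn and Scott [3] added the Isotropic Future Singularity (IFS) and the Future Isotropic Universe (FIU), whose time reverse is the Past Isotropic Universe (PIU). We state these notions together, leaving the differentiability free. For $s=k+\alpha$ with $0\le\alpha<1$, the symbol $C^s$ means locally $C^{k,\alpha}$, or $C^k$ if $\alpha=0$.

**Definition 1 (Past boundary).** A past boundary of class $C^s$ for a smooth four-dimensional space-time $(M,g)$ consists of

1. a smooth manifold $\tilde M=M\cup S$ with interior $M$ and non-empty boundary $S$;
2. a $C^s$ Lorentzian metric $\tilde g$ on $\tilde M$, conformal to $g$ on $M$, such that $S$ is spacelike and $M$ lies to its future.

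It is *complete* if every past-inextendible causal curve of $M$ has an endpoint on $S$.

**Definition 2 (Isotropic structure).** An isotropic structure of class $C^s$ and index $\lambda$ is a past boundary of class $C^s$ such that $g=\Omega^2(T)\tilde g$ near $S$, where

1. $T$ is smooth near $S$ and positive in $M$, with $T=0$ and $dT\neq0$ on $S$;
2. $\Omega\in C^2(0,c]$ is positive, $\Omega'\ne0$, and $\Omega$ tends to $0$ or $+\infty$ as $T\to0$;
3. $L=\Omega''\Omega/\Omega'^2$ tends to $\lambda\in[-\infty,+\infty]\setminus\{1,2\}$.

It is an IPS if $\Omega\to0$ and a PIU if $\Omega\to+\infty$. The time reverses are an IFS and an FIU.

As usual, we read the definitions in [2, 3] as requiring $dT$ to be timelike at $T=0$. They then imply Definition 2 with $s=3$ or $s=2$. Our definition asks for no extension beyond $S$, no completeness and no condition on $u$. Put
$$\nu=\frac1{1-\lambda},$$
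with $\nu=0$ if $\lambda$ is infinite.

**Lemma 3.** Let $w=\Omega/\Omega'$. As $T\to0$ we have $w\to0$, $T/w\to\nu$, and $\Omega(yT)/\Omega(T)\to y^\nu$ locally uniformly in $y>0$. Moreover $\Omega\to0$ exactly when $\lambda<1$. If $\lambda$ is finite, then
$$Tw'/w\to1,\qquad T^2(\log\Omega)''\to-\nu. \tag{4}$$

*Proof.* Since $w'=1-L\to1-\lambda\neq0$, the function $w$ is eventually monotonic. Its limit is zero because $\log\Omega=\int dT/w$ is unbounded. Hence $w/T\to1-\lambda$. The remaining claims follow from $(\log\Omega)'=1/w$. $\Box$

### 1.3 Earlier Work

Ericksson's FRW Result [4], as quoted in [5], characterises the models with an IPS *at which the flow is regular* by the limit of $\ddot aa/\dot a^2$. Threlfall and Scott [5] gave the corresponding criterion for a PIU/FIU, again assuming a regular flow. They also constructed $C^0$ and $C^1$ unphysical metrics for scale factors given by generalised power series. Their necessity arguments use the curvature of $\tilde g$, so they do not apply to such metrics. Rough conformal metrics also arise from the field equations. The ekpyrotic solutions of Beyer, Garfinkle, Isenberg and Oliynyk [6] have a continuous conformal extension, but $C^2$ regularity is not established there.

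The difficulty is that a structure on an FRW model need not share its symmetry. We must compare an unknown boundary with the standard one, $\tau=0$. Chruściel [7] proved local uniqueness of conformal boundaries for metrics of class at least $C^{1,1}$, with a loss of derivatives. The smooth case of our results could be deduced from his theorem. Sbierski [8] proved uniqueness for Lipschitz isometric extensions and gave a two-dimensional Hölder counterexample. Braun [9] proved regularity of bi-Lipschitz isometries between Hölder Lorentzian metrics. In our problem the map is only conformal, and no Lipschitz bound at the boundary is given.

Our main results are Theorems 12 and 14. The preliminary results of section 3 adapt several classical ideas:

- the recovery of conformal maps from the causal order, due to Alexandrov and Zeeman [10];
- Mostow's passage to a quasiconformal boundary map [11];
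- Reshetnyak's stability estimates for Liouville's theorem [12];
- Campanato's iteration over scales [13];
- the use of the Christoffel transformation law, as in Calabi and Hartman [14].

For regular variation see [15], and for an earlier application to the Friedmann equations see [16].

## 2 Conformal Structures Constructed from the Scale Factor

Suppose that $\tau$ is finite and that $\lambda\ne1,2$ is real. Put
$$b(\tau)=\log a-\nu\log\tau,\qquad \Delta_h^2b(\tau)=b(\tau+2h)-2b(\tau+h)+b(\tau).$$

**Condition 4.** For $0\le s<2$, condition $R_s(\lambda)$ is the following requirement as $\tau\to0$.

- If $s=0$: $a(y\tau)/a(\tau)\to y^\nu$ for every $y>0$, where $a$ is regarded as a function of $\tau$.
- If $s=1$: $\sup_{0\le h\le\tau^2}|b'(\tau+h)-b'(\tau)|\to0$.
- Otherwise: there are a constant $C$ and a function $\varepsilon(\tau)\to0$ such that
$$|\Delta_h^2b(\tau)|\le Ch^s+\varepsilon(\tau)\frac{h^2}{\tau^2}\qquad(0<h\le\tau). \tag{5}$$

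**Lemma 5.** Condition $R_s(\lambda)$ holds if and only if, for some $\tau_1>0$,
$$b=\phi+b_0,\qquad \phi\in C^s[0,\tau_1],\qquad b_0\in C^2(0,\tau_1],\qquad\tau^2b_0''\to0. \tag{6}$$
In that case $b_0$ can be chosen smooth.

*Proof.* By integration, $\tau^2b_0''\to0$ implies $\tau b_0'\to0$. Thus (6) gives $R_s(\lambda)$ by the mean value theorem. For the converse, fix an even mollifier $\varphi$ supported in $[-1,1]$.

Let $s=0$ and $\beta(x)=b(e^{-x})$. Then $\beta(x+y)-\beta(x)\to0$ as $x\to\infty$. For continuous functions such convergence is locally uniform in $y$ [15, Theorem 1.2.1]. So $\beta_0=\beta*\varphi$ satisfies $\beta-\beta_0,\ \beta_0',\ \beta_0''\to0$. Take $b_0(\tau)=\beta_0(-\log\tau)$.

Let $s=1$ and $\beta(x)=b'(1/x)$. The oscillation of $\beta$ on $[x-\frac12,x]$ tends to zero, so $\beta_0=\beta*\varphi$ satisfies $\beta-\beta_0,\ \beta_0'\to0$. Take $b_0'(\tau)=\beta_0(1/\tau)$. Then $\tau^2b_0''\to0$ and $(b-b_0)'\to0$.

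In the remaining cases replace $\varepsilon$ by the majorant
$$\tau^{s/2}+\sup_{x\le\tau_1}\varepsilon(x)\min(1,\tau/x).$$
This is non-decreasing, tends to zero, and at most doubles when $\tau$ doubles. Define $\ell(\tau)$ by $\ell^{2-s}=\tau^2/\varepsilon$. Then $\ell=o(\tau)$, and $\ell$ has comparable values at comparable arguments. By (5), $\Delta^2_hb=O(h^s)$ for $h=O(\ell)$.

Let $b_j$ be the mollification of $b$ at scale $\ell_j=\ell(2^{-j})$ on $I_j=[2^{-j-1},2^{-j+1}]$. Since $\varphi$ is even, both $b_j-b$ and $\ell_j^2b_j''$ are weighted integrals of second differences. They are therefore $O(\ell_j^s)$. Taylor's theorem on intervals of length $\ell_j$ then gives $(b_j-b_{j+1})'=O(\ell_j^{s-1})$ on $I_j\cap I_{j+1}$.

Join the $b_j$ by a dyadic partition of unity, whose $i$th derivatives are $O(2^{ij})$ on $I_j$. The result $b_0$ satisfies
$$b-b_0=O(\ell^s),\qquad b_0''=O(\ell^{s-2})=O(\varepsilon/\tau^2).$$
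Put $\phi=b-b_0$ and $\phi(0)=0$. For $h\le\ell(\tau)$, the second estimate and (5) give $\Delta_h^2\phi=O(h^s)$. For $h\ge\ell(\tau)$, the first estimate gives the same bound, because $\ell=O(h)$ at all three points. For a continuous function on a compact interval and $s\in(0,2)\setminus\{1\}$, this bound characterises $C^s$ [17, Chapter 2]. $\Box$

**Theorem 6.**

1. Let $\lambda\in[-\infty,+\infty]\setminus\{1,2\}$. Suppose that $\ddot aa/\dot a^2\to\lambda-1$, with $a\to0$ if $\lambda<1$ and $a\to+\infty$ if $\lambda>1$. Then the model has a $C^\infty$ isotropic structure of index $\lambda$.
2. If $\tau$ is finite and $R_s(\lambda)$ holds, then the model has a $C^s$ isotropic structure of index $\lambda$.

These structures are complete and extend across $S$, with $T$ a global time function.

*Proof.* The first construction is the standard one [4, 5]. By (3), the derivative of $1/\mathcal H$ in conformal time tends to $1-\lambda$. If conformal time ran to $-\infty$, then $\dot a$ would eventually have the sign of $\lambda-1$. This contradicts the assumed limit of $a$. So $\tau$ is finite, and we take $T=\tau$, $\Omega=a$ and $\tilde g=g_0$. Equation (3) gives $L\to\lambda$.

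For the second construction use (6). Extend $b_0$ smoothly to all later times, and extend $\phi=b-b_0$ to negative $\tau$ in class $C^s$. Take
$$T=\tau,\qquad\Omega=\tau^\nu e^{b_0},\qquad\tilde g=e^{2\phi}g_0.$$
Then $\tau(\log\Omega)'\to\nu\ne0$ and $\tau^2(\log\Omega)''\to-\nu$. Hence $L\to1-1/\nu=\lambda$. $\Box$

## 3 Comparison of Two Conformal Boundaries

The converse of Theorem 6 needs several preliminary results. In this section $(M,g)$ is any smooth space-time.

Write $z=(z^0,\vec z)$ and $\mathbb H=\{z^0>0\}$. Let $m$ be the Minkowski metric, $Q(z)=m(z,z)$, and $|z|$ the Euclidean norm. An *adapted chart* at $o\in S$ has $o=0$, identifies $M$ locally with $\mathbb H$, and has $\tilde g(0)=m$ after a constant rescaling of $\tilde g$. For an isotropic structure we can take $z^0=T$.

The coordinate speed of light tends to $1$ at $o$. Hence, for any $\epsilon\in(0,\frac12]$ and all $z\in M$ close enough to $o$, the causal past in $M$ satisfies
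$$K_{1-\epsilon}(z)\subset J^-(z)\subset K_{1+\epsilon}(z),\qquad K_c(z)=\{y\in\mathbb H:|\vec y-\vec z|\le c(z^0-y^0)\}. \tag{7}$$
The speed bound also prevents a past-directed causal curve from $z$ from leaving the chart.

### 3.1 Continuous Metrics

**Lemma 7.** Let $\tilde M_1$ and $\tilde M_2$ be $C^0$ past boundaries, with $\tilde M_2$ complete. The identity of $M$ extends to a homeomorphism $F$ of $\tilde M_1$ onto an open subset of $\tilde M_2$.

*Proof.* Let $o\in S_1$, and put $v(t)=(t,\vec0)$ in an adapted chart. This curve is timelike and past-inextendible in $M$, so it has an endpoint $F(o)\in S_2$. By (7), each $J^-(v(t))$ contains all points of $M$ near $o$. These sets shrink to $F(o)$ in $\tilde M_2$, again by (7). So the identity has a limit at every point of $S_1$, and the extension $F$ is continuous.

The fibres of $F$ are finite. Indeed, suppose that $N$ distinct points have image $o'$. Sufficiently early points on their curves $v$ have pairwise disjoint pasts. Choose these points to have the same small height $\rho$ in an adapted chart at $o'$. Each past has $o'$ in its closure. By (7), it lies within $4\rho$ of $o'$ and has coordinate volume at least $c\rho^4$, for an absolute constant $c>0$. This bounds $N$.

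Now let $U$ be a small closed coordinate half-ball about $o$. We claim that $V\cap M\subset U$ for some half-ball $V$ about $F(o)$. Otherwise every $V\cap M$ is a connected set which accumulates at $o$ and leaves $U$. It therefore meets every hemisphere about $o$ inside $U$. Shrinking $V$, we obtain by compactness a point of $F^{-1}(F(o))$ on each closed hemisphere. This contradicts finiteness.

The claim shows that $F$ is injective. It also gives $V\subset F(U)$, since $F(U)$ is closed and contains $V\cap M$. Thus $F$ is open. $\Box$

For the rest of this section $F$ denotes this map or its inverse, written in adapted charts at corresponding boundary points. It is smooth in $\mathbb H$. The unphysical metrics in its domain and range are denoted by $g_1$ and $g_2$.

We use the following facts about a homeomorphism $f$ between domains of $\mathbb R^3$.

- Suppose that each point lies in arbitrarily small open sets $A$ such that $A$ and $f(A)$ each lie between concentric balls with uniformly bounded ratio of radii. Then $f$ is quasiconformal, up to a reflection [18, Theorem 1.2].
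- A quasiconformal map is locally quasisymmetric [19, Theorem 11.14]. That is, $|f(x)-f(y)|/|f(x)-f(y')|\le\vartheta(|x-y|/|x-y'|)$ for a homeomorphism $\vartheta$ of $[0,\infty)$.
- Maps with a common $\vartheta$, which fix $0$ and send a fixed ball to sets of diameter bounded above and below, have a subsequence converging locally uniformly to a quasisymmetric embedding [19, Chapter 10].

**Lemma 8.** Let $\rho(r)=F^0(r,\vec0)$. Every sequence $r_j\to0$ has a subsequence along which
$$F_j(z)=F(r_jz)/\rho(r_j)\longrightarrow(z^0,R\vec z)$$
locally uniformly on $\overline{\mathbb H}$, for some $R\in O(3)$.

*Proof.* Let $f$ be the boundary restriction of $F$. Call $S\cap\overline{J^-(z)}$ the *shadow* of $z$. The map $f$ takes the shadow in one boundary onto the shadow in the other. By (7), in either chart a shadow lies between the balls with centre $\vec z$ and radii $(1\pm\epsilon)z^0$. Applying the facts above to the interiors of shadows, we see that $f$ is quasisymmetric near $0$.

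The shadow of $(r_j,\vec0)$ supplies the required normalisation. So a subsequence of $f(r_j\,\cdot)/\rho(r_j)$ converges to a quasisymmetric embedding $f_\infty$ of $\mathbb R^3$. Being proper and open, $f_\infty$ is onto.

Let $z_j\to z\in\overline{\mathbb H}$ with $z_j\in\mathbb H$. The rescaled shadows of $z_j$ converge in Hausdorff distance to $\overline B(\vec z,z^0)$. Their images converge to $f_\infty(\overline B(\vec z,z^0))$. These images lie between balls with centre $\vec F_j(z_j)$ and radii $(1\pm o(1))F^0_j(z_j)$. Hence their limit is a ball, and $F_j(z_j)$ converges to its radius and centre.

Thus $f_\infty$ maps balls onto balls. An open half-space is an increasing union of balls. Conversely, an unbounded increasing union of open balls is a half-space or all of $\mathbb R^3$. So $f_\infty$ preserves half-spaces, and hence planes and lines. It is therefore affine, and so a similarity. It fixes $0$ and maps the unit ball to a ball of radius $1$, so it is orthogonal. $\Box$

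### 3.2 Hölder Metrics

Let
$$D=\{x:|x|\le1,\ |\vec x|\le2x^0\},$$
and let $\|\cdot\|$ be the supremum norm on $D$. The conformal transformations of Minkowski space near the identity have the form $x_*+\Phi_{A,c}$, where $A$ is linear and conformal and
$$\Phi_{A,c}(x)=A\,\frac{x-Q(x)c}{1-2m(c,x)+Q(c)Q(x)}. \tag{8}$$
Near the identity, distance in $\|\cdot\|$ is comparable to distance between the parameters $(x_*,A,c)$. Such a transformation multiplies $Q(x-y)$ by a factor close to $1$ on bounded sets. Also $r^{-1}\Phi_{A,c}(rx)=\Phi_{A,rc}(x)$.

For $\epsilon>0$, call a continuous map $G:D\to\mathbb R^4$ *$\epsilon$-causal* if, for both signs,
$$\pm Q(x-y)\le-\epsilon\quad\Longrightarrow\quad\pm Q(G(x)-G(y))\le\epsilon. \tag{9}$$

**Lemma 9.** There are $\delta_0,C>0$ with the following property. If $G$ is $\epsilon$-causal and $\|G-\mathrm{id}\|\le\delta_0$, then some conformal transformation $\Phi$ near the identity satisfies
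$$\|G-\Phi\|\le C\epsilon,\qquad\|\Phi-\mathrm{id}\|\le3\|G-\mathrm{id}\|.$$

*Proof.* Choose $\Psi$ in a fixed small compact neighbourhood of the identity in the conformal group so as to minimise $\delta=\|\Psi\circ G-\mathrm{id}\|$. Then $\delta\le\|G-\mathrm{id}\|$ and $\|G-\Psi^{-1}\|\le2\delta$. It suffices to prove $\delta\le C\epsilon$.

If this fails, there are $G_j\to\mathrm{id}$ with $\epsilon_j/\delta_j\to0$. Then $\Psi_j\to\mathrm{id}$, and the maps
$$\Psi_j\circ G_j=\mathrm{id}+\delta_j\xi_j,\qquad\|\xi_j\|=1,$$
are $2\epsilon_j$-causal. Put $\theta_j=\sqrt{\epsilon_j\delta_j}$ and $B_j^\pm=\mathrm{diag}(1\pm\theta_j,1,1,1)$.

For null $k$ we have $Q(B^\pm_jk)=(\mp2\theta_j-\theta_j^2)(k^0)^2$. So (9) applies to $x$ and $x+B_j^\pm k$ for large $j$. Expanding it and dividing by $2\delta_j$ gives
$$\pm m\big(\xi_j(x+B_j^\pm k)-\xi_j(x),\,k\big)\le o(1). \tag{10}$$
This is uniform when both points lie in $D$ and $|k|$ is bounded below.

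*The weak limit.* Pass to a weak-$*$ limit $\kappa$ of $\xi_j$ in $L^\infty$. Testing (10) against non-negative functions gives $m(\kappa(x+k)-\kappa(x),k)=0$ for almost every $x$ with $x,x+k\in D$. Scaling $k$ to zero gives $k^ak^b\partial_a\kappa_b=0$ in distributions, for all null $k$. This is the conformal Killing equation. By mollification, $\kappa$ belongs to the 15-dimensional space of conformal Killing fields. Thus $\zeta_j=\xi_j-\kappa$ also satisfies (10), and tends weakly to zero.

*Convergence in the interior.* Let $K$ be a compact subset of $D$ at distance more than $5\rho>0$ from $\partial D$. Let $N$ be the set of future and past null vectors with $\rho\le|k|\le2\rho$, and let $dk$ be its Euclidean area measure. The matrix $W=\int_Nkk^{\mathsf T}dk$ is positive definite, and $\int_Nk\,dk=0$. For large $C$ the weight $\mu(v,k)=k^{\mathsf T}W^{-1}v+C|v|$ is therefore non-negative, and
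$$v=\int_Nk\,\mu(v,k)\,dk.$$
Use this identity and the upper sign of (10) twice. For $x\in K$ we obtain
$$m(\zeta_j(x),v)\ge\int_N\!\int_N m\big(\zeta_j(x+B_j^+(k+l)),\,l\big)\,\mu(k,l)\,\mu(v,k)\,dl\,dk-o(1).$$

The map $(k,l)\mapsto k+l$ is a submersion except on the set of measure zero where $k$ and $l$ are parallel. The double integral thus equals
$$\int m\big(\zeta_j(x+B_j^+y),E(y)\big)\,d^4y$$
for a fixed compactly supported $E\in L^1$. The translates of $E$ by $x\in K$, distorted by the maps $B_j^+$, form a relatively compact subset of $L^1$. So the integral tends to zero uniformly on $K$. Taking both $v$ and $-v$, we conclude that $\zeta_j\to0$ uniformly on $K$.

*Convergence on $D$.* At every $x\in D$, a non-empty open set of null vectors $k$ has $x+k$ in the interior of $D$. To see this, note that every future null direction points into the cone $|\vec x|\le2x^0$, and that at the rim those with $\vec k$ nearly opposite to $\vec x$ also point into the ball. Choose four linearly independent such vectors. Both signs of (10), together with interior convergence, give $\zeta_j\to0$ uniformly near $x$. By compactness $\|\zeta_j\|\to0$.

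Finally, compose $\Psi_j$ with the flow of $\kappa$ for time $-\delta_j$. The distance of the resulting map from the identity, after composition with $G_j$, is $o(\delta_j)$. This contradicts minimality. $\Box$

**Theorem 10.** Let $g_1$ and $g_2$ be of class $C^s$, with $s>0$.

1. If $s\ne1$, then $F$ is a $C^{1+s}$ diffeomorphism near $0$, up to the boundary.
2. If $s=1$, then for each $y\in\overline{\mathbb H}$ near $0$ and each small $r$ there is a quadratic polynomial map $P$ with
$$|F-P|+r|DF-DP|=o(r^2)\quad\text{on }\overline{\mathbb H}\cap\{|z-y|\le r\}. \tag{11}$$
The estimate is uniform in $y$.

*Proof.* First let $s<2$, and fix a small $\delta>0$. By Lemma 8 we may dilate and rotate the charts, and rescale the metrics, so that
$$|F-\mathrm{id}|\le\delta,\qquad\|g_i-m\|_{C^s}\le\delta$$
on the half-ball of radius $100$. Fix $z\in\mathbb H$ with $|z|\le1$. Constants below do not depend on $z$ or $\delta$.

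*Normal coordinates.* Choose a change of coordinates $\chi$ with $\chi(0)=z$ and $\chi^*g_1=m$ at $0$. If $s<1$, take it affine. If $s\ge1$, take it quadratic and make the first derivatives of $\chi^*g_1$ vanish at $0$. Its coefficients can be taken within $C\delta$ of those of a translation. Then $\chi(D)\subset\mathbb H$ and
$$|\chi^*g_1-m|\le C\delta|x|^s.$$
Choose $\psi$ in the same way for $g_2$ at $F(z)$. Put $G=\psi^{-1}\circ F\circ\chi$ and $G_r(x)=G(rx)/r$ for $r\le1$. We have $G(0)=0$ and $\|G_1-\mathrm{id}\|\le C\delta$.

Consider two points $x,y$ of $M$ within $2r$ of the origin in either new chart. A causal curve joining them stays within $Cr$ of the origin, where the speed of light is $1+O(\delta r^s)$. So causally related points satisfy $Q(x-y)\le C\delta r^{2+s}$. Conversely, if $Q(x-y)\le-C\delta r^{2+s}$, the straight segment from the earlier point is causal. It stays in $M$ because the original height increases along it.

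Both charts describe the same causal relation. Hence $G_r$ is $C\delta r^s$-causal whenever $\|G_r-\mathrm{id}\|\le1$.

*Iteration.* Put $r_k=2^{-k}$, and suppose that $\|G_{r_i}-\mathrm{id}\|\le\delta_0$ for $i\le k$. Since $G(0)=0$, Lemma 9 gives parameters $A_i,c_i$ with
$$\|G_{r_i}-\Phi_{A_i,r_ic_i}\|\le C\delta r_i^s\qquad(i\le k). \tag{12}$$
Rescaling (12) gives $\|G_{r_{i+1}}-\Phi_{A_i,r_{i+1}c_i}\|\le2C\delta r_i^s$. Comparing the two approximations of $G_{r_{i+1}}$ yields
$$|A_{i+1}-A_i|+r_i|c_{i+1}-c_i|\le C\delta r_i^s\qquad(i<k). \tag{13}$$
Summation gives $|A_k-I|+r_k|c_k|\le C\delta$, with $C$ independent of $k$. Hence $\|G_{r_{k+1}}-\mathrm{id}\|\le C\delta\le\delta_0$ if $\delta$ is small. By induction, (12) and (13) hold for all $i$.

*The case $s\ne1$.* By (13), $A_k=A+O(r_k^s)$ with $|A-I|\le C\delta$. If $s<1$, then $c_k=O(r_k^{s-1})$. If $s>1$, then $c_k=c+O(r_k^{s-1})$ for a bounded $c$. By (12), $G$ differs on $D$ from $Ax$, or respectively from $\Phi_{A,c}$, by $O(|x|^{1+s})$.

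Let $\Gamma_r=\{x:|x|\le r,\ |\vec x|\le x^0\}$ and $n=\lfloor1+s\rfloor$. Undoing the coordinate changes, we obtain a polynomial $P_z$ of degree at most $n$ such that
$$|F(y)-P_z(y)|\le C|y-z|^{1+s}\qquad(y\in z+\Gamma_{1/2}).$$
Since $F$ is smooth at $z$, this is its Taylor polynomial.

If $|z-z'|\le\rho$, the ball of radius $\rho$ about $z+(4\rho,\vec0)$ lies in both $z+\Gamma_{6\rho}$ and $z'+\Gamma_{6\rho}$. On this ball $P_z-P_{z'}=O(\rho^{1+s})$. Equivalence of norms on polynomials gives
$$|D^nF(z)-D^nF(z')|\le C\rho^{1+s-n}.$$
So $F$ is $C^{1+s}$ up to the boundary. Its derivative is within $C\delta$ of $I$ and is therefore invertible.

*The case $s=1$.* Uniform continuity of $\partial g_i$ improves the right sides of (12) and (13) to $o(r_i)$, uniformly in $z$. Hence $A_k=DG(0)+o(r_k)$ and $c_k=O(k+1)$. The third derivatives of $\Phi_{A_k,c_k}$ are $O((k+1)^2)$ on $|x|\le r_k$.

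Taylor expansion now gives quadratic polynomials $P_{z,r}$ with $F-P_{z,r}=o(r^2)$ on $z+\Gamma_r$ and $DF(z)-DP_{z,r}(z)=o(r)$. For $|z-z'|\le r/6$, we have $P_{z,r}-P_{z',r}=o(r^2)$ on the common ball used above. At $z'$ this difference therefore has value $o(r^2)$ and derivative $o(r)$. One polynomial thus serves on any set of diameter $r/6$, which proves (11).

*The case $s\ge2$.* Write $F^*g_2=e^{2\phi}g_1$. The case $s=3/2$ gives $F\in C^{5/2}$ and $\phi\in C^{3/2}$. In the interior, the transformation laws of the connection and of the Schouten tensor $\mathsf P$ read
$$\partial_a\partial_bF^c=\big(\Gamma^{\,d}_{1\,ab}+\delta^d_a\phi_b+\delta^d_b\phi_a-g_{1\,ab}\phi^d\big)\partial_dF^c-\Gamma^{\,c}_{2\,de}(F)\,\partial_aF^d\partial_bF^e, \tag{14}$$
$$\nabla_a\nabla_b\phi=(\mathsf P_1-F^*\mathsf P_2)_{ab}+\phi_a\phi_b-\tfrac12g_{1\,ab}\phi_c\phi^c. \tag{15}$$
Here $\phi_a=\partial_a\phi$, and $\nabla$ and raised indices refer to $g_1$. Suppose that $\phi\in C^q$ and $F\in C^{1+q}$, and put $q'=\min(s,q+1)$. Then (15) gives $\phi\in C^{q'}$, and (14) gives $F\in C^{1+q'}$. Iteration completes the proof. $\Box$

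## 4 The FRW Result in Every Differentiability Class

**Lemma 11.** An FRW model has a $C^0$ past boundary if and only if the integral (2) is finite.

*Proof.* By (7), a space-time with a past boundary contains two points with disjoint causal pasts. If (2) diverges, any two causal pasts meet. If it converges, adding $\tau=0$ with the metric $g_0$ gives a smooth complete boundary. $\Box$

By Lemma 7, any isotropic structure can now be compared with this standard boundary. Let $F$ map the standard coordinates $(\tau,\vec x)$ to an adapted chart of the structure with $F^0=T$. In $M$ we have
$$\tilde g=e^{2\phi}g_0,\qquad\phi=\log a(\tau)-\log\Omega(T). \tag{16}$$
The functions $T$ and $\phi$ may depend on $\vec x$. Subscripts on them denote partial derivatives.

**Theorem 12 (Regularity of the flow).** Let an FRW model have an isotropic structure of class $C^s$, with $s>0$. If $s=1$, assume that $\lambda$ is finite. Then $T\in C^{1+s}$ and $\phi\in C^s$ in standard coordinates, up to $S$, and $T_\tau>0$ on $S$. The flow $\tilde u=\Omega u$ extends to $S$ in class $C^s$ and is orthogonal to $S$.

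*Proof.* It suffices to show that $F$ is a $C^{1+s}$ diffeomorphism. The claims then follow from (16) and $\tilde u=e^{-\phi}\partial_\tau$. For $s\ne1$ this is Theorem 10.

Let $s=1$. Theorem 10 with exponent $3/4$ shows that $F$ is a $C^{7/4}$ diffeomorphism. Since $T=0$ on $S$, its spatial derivatives satisfy $T_i=O(\tau^{3/4})$. All estimates below hold as $\tau\to0$, locally uniformly in $\vec x$.

Fix $z=(\tau,\vec x)$, and apply (11) to $T$ on the half-ball of radius $2\tau$ about $(0,\vec x)$. The polynomial is $o(\tau^2)$ on $S$, so we may take it to be the time coordinate multiplied by an affine function. On the disc $Z=\{(\tau,\vec x+\vec h):|\vec h|\le\tau\}$ this gives
$$T=T(z)+\tau\ell_ih^i+o(\tau^2),\qquad T_\tau=N+\ell_ih^i+o(\tau),\qquad T_i=\tau\ell_i+o(\tau). \tag{17}$$
Here $N=T_\tau(z)$, and the constants $\ell_i$ depend on $z$. Note that $\tau\ell_i\to0$ and that $T\sim N\tau$ on $Z$.

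We first treat the spatial derivatives of $\phi$. By Lemma 3,
$$\phi_i=-T_i/w(T)=-(\nu+o(1))\ell_i/N+o(1)\quad\text{on }Z.$$
The function $\omega=\frac12\log(-\tilde g^{-1}(dT,dT))$ is $C^1$ up to $S$, and
$$\phi+\omega=\tfrac12\log(T_\tau^2-\sigma^{ij}T_iT_j)=\log T_\tau+O(\tau^{3/2}).$$
Take the increment of this identity over a step $\tau$ in $x^i$, and divide by $\tau$. We find
$$(1+\nu+o(1))\,\ell_i/N=\partial_i\omega+o(1).$$
Since $\lambda\ne2$, we have $\nu\ne-1$. So $\ell_i$ is bounded, and $\phi_i$ has the continuous boundary value $-\nu\,\partial_i\omega/(1+\nu)$.

We now treat $\phi_\tau$. By (17), both $\log T_\tau$ and $\log T$ change across $Z$ by $\ell_ih^i/N+o(\tau)$. By (4), so does $\log w(T)$. Since $T_\tau/w=O(1/\tau)$, the function $\phi_\tau=\mathcal H-T_\tau/w$ varies on $Z$ by $o(1)$.

The second difference of $T$ with step $\tau$ in $x^1$ is $o(\tau^2)$. Hence $T_{11}=o(1)$ at some point of $Z$. The Hessian component $E=(\tilde\nabla\tilde\nabla T)(\partial_1,\partial_1)$ is continuous up to $S$, and (16) gives
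$$E=T_{11}-\sigma_{11}\phi_\tau T_\tau+o(1).$$
Each omitted term is a bounded multiple of some $T_i$. Thus $\phi_\tau=-E/(\sigma_{11}T_\tau)+o(1)$ at that point, and therefore at $z$.

We have shown that $\phi\in C^1$ up to $S$. Equation (14), which needs only $C^1$ metrics, now gives $F\in C^2$. $\Box$

For continuous metrics we compare volumes instead of derivatives.

**Lemma 13.** Let an FRW model, with $a$ monotonic near $t_-$, have a $C^0$ isotropic structure of index $\lambda$, possibly infinite. Then $a(y\tau)/a(\tau)\to y^\nu$ for every $y>0$.

*Proof.* Take $\vec x$ to be normal coordinates for $\sigma$, so that the standard chart is adapted. Let $B$ be the closed unit ball of $\mathbb R^3$, and let $Y=[y_1,y_2]\times B$ with $0<y_1<y_2$. In the standard chart,
$$\mathrm{vol}_g(rY)=(1+o(1))\,r^4|B|\int_{y_1}^{y_2}a(ry)^4\,dy.$$

By Lemma 8, the set $F(rY)/\rho(r)$ eventually lies in any given neighbourhood of $Y$. By stability of the topological degree, it eventually contains any given compact subset of the interior of $Y$. Computing in the other chart, and using Lemma 3, we obtain
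$$\mathrm{vol}_g(rY)=(1+o(1))\,\rho^4\Omega(\rho)^4|B|\int_{y_1}^{y_2}y^{4\nu}dy.$$
With $n(r)=\rho\,\Omega(\rho)/r$ it follows that
$$\int_{y_1}^{y_2}\Big(\frac{a(ry)}{n(r)}\Big)^4dy\longrightarrow\int_{y_1}^{y_2}y^{4\nu}dy.$$
The value of a monotonic function at $y$ lies between its averages over $[y-\epsilon,y]$ and $[y,y+\epsilon]$. Letting $r\to0$ and then $\epsilon\to0$ gives $a(ry)/n(r)\to y^\nu$. Divide by the case $y=1$. $\Box$

We can now prove the classification.

**Theorem 14 (The General FRW Result).** For an FRW model the following statements hold, with no assumption on the fluid flow.

1. Let $2\le s\le\infty$ and $\lambda\in[-\infty,+\infty]\setminus\{1,2\}$. There is a $C^s$ isotropic structure of index $\lambda$ if and only if $\ddot aa/\dot a^2\to\lambda-1$, with $a\to0$ when $\lambda<1$ and $a\to+\infty$ when $\lambda>1$.
2. Let $0<s<2$ and $\lambda\in\mathbb R\setminus\{1,2\}$. There is a $C^s$ isotropic structure of index $\lambda$ if and only if conformal time is finite and $R_s(\lambda)$ holds.
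3. Statement 2 also holds for $s=0$, provided that $a$ is monotonic near $t_-$.

The structure is an IPS for $\lambda<1$ and a PIU for $\lambda>1$. The time-reversed statements classify the IFS and the FIU.

*Proof.* Sufficiency is Theorem 6. Finiteness of conformal time is Lemma 11, and necessity in statement 3 is Lemma 13.

Let $s>0$, and restrict (16) to one fluid worldline ending on $S$. With $f=\log\Omega$, Theorem 12 gives
$$\log a=\phi(\tau)+f(T(\tau)),\qquad\phi\in C^s,\quad T\in C^{1+s},\quad T(0)=0,\quad N=T'(0)>0.$$
In particular, $a$ and $\Omega$ have the same limit.

If $s\ge2$, differentiation gives
$$\mathcal H=\phi'+\frac{T'}w,\qquad\mathcal H'=\phi''+\frac{T''}w+\frac{(L-1)T'^2}{w^2}.$$
Since $w\to0$, equation (3) yields
$$\frac{\ddot aa}{\dot a^2}=\frac{(L-1)T'^2+o(1)}{T'^2+o(1)}\longrightarrow\lambda-1.$$
This also holds when $\lambda$ is infinite.

If $1\le s<2$, put $b_0=f(T(\tau))-\nu\log\tau$. By Lemma 3,
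$$\tau^2b_0''=\tau^2f''(T)T'^2+\tau^2f'(T)T''+\nu\longrightarrow0.$$
So (6) holds.

If $0<s<1$, put $b_0=f(N\tau)-\nu\log\tau$, so that again $\tau^2b_0''\to0$. The difference $d=f(T(\tau))-f(N\tau)$ satisfies
$$d'=f'(T)(T'-N)+N\big(f'(T)-f'(N\tau)\big)=O(\tau^{s-1}).$$
Hence $d\in C^s$ up to $\tau=0$, and $b=(\phi+d)+b_0$ has the form (6).

In both cases Lemma 5 gives $R_s(\lambda)$. $\Box$

We next apply these results to the series of [20] that were studied in [5].

**Corollary 15.** Let $a=c_0|t-t_0|^{\eta_0}+c_1|t-t_0|^{\eta_1}+\cdots$, where $c_0>0$ and $\eta_0<\eta_1<\cdots$. Suppose that the series may be differentiated twice term by term. At the end $t=t_0$ the following hold.

1. If $\eta_0\ge1$, there is no spacelike conformal boundary, even of class $C^0$ and with an arbitrary conformal factor.
2. If $\eta_0<1$ and $\eta_0\ne0$, there is a $C^\infty$ isotropic structure, whatever the later exponents. Every $C^0$ isotropic structure has $\lambda=2-1/\eta_0$.
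3. If $\eta_0=0$, there is no isotropic structure of class $C^s$ for any $s>0$.

*Proof.* The first statement is Lemma 11. In the second, $\ddot aa/\dot a^2\to1-1/\eta_0$, and $a$ is monotonic and asymptotic to a multiple of $\tau^{\eta_0/(1-\eta_0)}$. Apply Theorem 6 and Lemma 13. In the third we may assume $s<1$. Theorem 12 would then force $a$ to tend to $0$ or $+\infty$. $\Box$

Similarly, suppose that $\dot a/a\to H_0>0$ as $t\to+\infty$. The remaining conformal time is asymptotic to $1/(H_0a)$, so Lemma 13 would force the excluded index $\lambda=2$. Asymptotically de Sitter models therefore admit no FIU, even of class $C^0$. In particular, the limit $\ddot aa/\dot a^2\to1$ must be omitted from the criterion as worded in [5].

Two examples show that the distinctions in Theorems 12 and 14 are needed.

**Example 16 (Every threshold occurs).** For $\gamma>0$ and $0<c\gamma^2<\frac12$, take a flat model with
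$$a=\tau e^{b},\qquad b=c\,\tau^{2\gamma}\sin(\tau^{-\gamma}).$$
Then $\tau b'\to0$ and $\tau^2b''=-c\gamma^2\sin(\tau^{-\gamma})+o(1)$. So $a$ is monotonic near $0$, and Lemma 13 leaves only $\lambda=0$. The Friedmann equations give the ratio of pressure to density as
$$\tfrac13+\tfrac23c\gamma^2\sin(\tau^{-\gamma})+o(1).$$
The strong and dominant energy conditions thus hold near the singularity.

Put $s_*=2\gamma/(1+\gamma)$. For $h\le\tau$,
$$|\Delta_h^2b|\le C\min(\tau^{2\gamma},h^2/\tau^2)\le Ch^{s_*}.$$
Now choose $\tau\to0$ with $\sin(\tau^{-\gamma})=1$, and take $h=\tau^{1+\gamma}/(4\gamma)$. Then $|\Delta_h^2b|$, $h^2/\tau^2$ and $h^{s_*}$ are comparable, so (5) fails for $s>s_*$.

The model therefore admits a $C^s$ IPS for every $s<s_*$ and for no $s>s_*$. The threshold $s_*$ takes every value in $(0,2)$.

**Example 17 (An irregular flow).** Take the flat model $a=\tau$. For large $j$, let $B_j$ be the coordinate ball of radius $4^{-j}$ about $z_j=(2^{-j},\vec0)$. Choose a smooth function $\theta_j(r)\in[0,1]$ which equals $1$ near $r=0$, vanishes near $r=4^{-j}$, and satisfies $|r\theta_j'|\le1/j$. This is possible because $\int_0dr/r$ diverges.

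Let $\Lambda(\theta)$ be the boost of rapidity $\theta$ in a fixed direction. Put
$$\Psi(z)=z_j+\Lambda\big(\theta_j(|z-z_j|)\big)(z-z_j)\quad\text{in }B_j,$$
and $\Psi(z)=z$ elsewhere. In $B_j$ we have $D\Psi=\Lambda(\theta_j)+O(1/j)$. Each modification is thus a proper local diffeomorphism of $\mathbb R^4$, and hence a diffeomorphism preserving $B_j$.

Use $\Psi$ as a chart, with $T=\Psi^0$ and $\Omega=T$. Since $T/\tau\to1$, the components of $g/\Omega^2$ tend to $m$ at $T=0$. This is a $C^0$ IPS. However, $\tilde u=\Lambda(1)\partial_T$ at each $z_j$, while $\tilde u=\partial_T$ outside the balls. The flow has no continuous extension to $S$.

## 5 Conclusions and Further Outlook

At the differentiability used in the original definitions, the regular flow hypothesis can be removed from the FRW Results of [4, 5]. Any $C^2$ isotropic structure on an FRW model can then be replaced by a smooth one of the same index. This concerns the comoving flow. A tilted viscous source on an FRW metric may still have an irregular flow [21].

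Below $C^2$, the limit of the deceleration parameter no longer decides existence. It is replaced by the conditions $R_s(\lambda)$, which measure how far the scale factor departs from a power of conformal time. These conditions are necessary for arbitrary structures, and they are sufficient for homogeneous ones. In the cases covered by Theorem 14, abandoning homogeneity therefore gains no differentiability.

Three questions remain. We have no explicit criterion for infinite $\lambda$ when $s<2$. We have not classified $C^0$ structures for scale factors which are not eventually monotonic. Finally, for $s=1$ and infinite $\lambda$, we have shown only that the flow is $C^\alpha$ for every $\alpha<1$.

## References

[1] J. D. Barrow. Quiescent cosmology. *Nature*, 272:211–215, 1978.

[2] S. W. Goode and J. Wainwright. Isotropic singularities in cosmological models. *Class. Quantum Grav.*, 2:99–115, 1985.

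[3] P. A. Höhn and S. M. Scott. Encoding cosmological futures with conformal structures. *Class. Quantum Grav.*, 26:035019, 2009.

[4] G. Ericksson. *The Isotropic Singularity in Cosmological Models*. PhD thesis, The Australian National University, 2003.

[5] P. Threlfall and S. M. Scott. Conformal structures admitted by a class of FRW cosmologies. arXiv:1211.6156.

[6] F. Beyer, D. Garfinkle, J. Isenberg and T. A. Oliynyk. Big bang stability and isotropisation for the Einstein-scalar field equations in the ekpyrotic regime. arXiv:2604.00297.

[7] P. T. Chruściel. Conformal boundary extensions of Lorentzian manifolds. *J. Differential Geom.*, 84:19–44, 2010.

[8] J. Sbierski. Uniqueness and non-uniqueness results for spacetime extensions. arXiv:2208.07752.

[9] M. Braun. $p$-Harmonic gauge and the regularity of spacetime isometries. arXiv:2611.29643.

[10] A. D. Alexandrov. A contribution to chronogeometry. *Canad. J. Math.*, 19:1119–1128, 1967; E. C. Zeeman. Causality implies the Lorentz group. *J. Math. Phys.*, 5:490–493, 1964.

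[11] G. D. Mostow. Quasi-conformal mappings in $n$-space and the rigidity of hyperbolic space forms. *Publ. Math. IHÉS*, 34:53–104, 1968.

[12] Yu. G. Reshetnyak. *Stability Theorems in Geometry and Analysis*. Kluwer, 1994.

[13] S. Campanato. Proprietà di una famiglia di spazi funzionali. *Ann. Scuola Norm. Sup. Pisa*, 18:137–160, 1964.

[14] E. Calabi and P. Hartman. On the smoothness of isometries. *Duke Math. J.*, 37:741–750, 1970.

[15] N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation*. Cambridge University Press, 1987.

[16] Ž. Mijajlović et al. On asymptotic solutions of Friedmann equations. arXiv:1310.5287.

[17] R. A. DeVore and G. G. Lorentz. *Constructive Approximation*. Springer, 1993.

[18] D. Ntalampekos. Metric definition of quasiconformality and exceptional sets. *Math. Ann.*, 2024. arXiv:2111.02918.

[19] J. Heinonen. *Lectures on Analysis on Metric Spaces*. Springer, 2001.

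[20] C. Cattoën and M. Visser. Necessary and sufficient conditions for big bangs, bounces, crunches, rips, sudden singularities and extremality events. *Class. Quantum Grav.*, 22:4913–4930, 2005.

[21] S. M. Scott and G. Ericksson. Cosmological models with isotropic singularities. arXiv:gr-qc/9812022.
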